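\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Periodicity criteria for linear groups]{Periodicity criteria for linear groups, with an application to elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
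De Shalit proved that a discretely supported function $f$ on a real vector space $V$ is periodic away from $0$ as soon as $f(Px)-f(x)$ and $f(Qx)-f(x)$ have a common lattice of periods, for two coprime integers $P,Q>1$. We replace the integers by linear maps, which need not commute or be rational, and we allow unrelated lattices. For every subgroup of $GL(V)$ containing an expanding map we determine exactly when the criterion holds. We also treat independent commuting pairs with no expansion hypothesis. As an application we find, for any multiplicatively independent $p,q\in\C^{\times}$, all meromorphic $F$ for which $F(pz)/F(z)$ and $F(qz)/F(z)$ are elliptic. We end with a non-abelian version, and with two explicit matrices showing that expansion and commutativity cannot both be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a real vector space $V$ of dimension $r\ge1$. A subset of $V$ will be called \emph{discrete} if it meets every bounded set in a finite set, and lattices will always have rank $r$. Write $\sD$ for the space of functions $f:V\to\R$ with discrete support, and for $\gamma\in GL(V)$ put
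\[
f_{\gamma}(x)=f(\gamma x)-f(x).
\]
A function is \emph{periodic} if it is invariant under translation by some lattice. A \emph{modification of $f$ at $0$} is a function that agrees with $f$ on $V\setminus\{0\}$.

The starting point of this paper is a theorem of de Shalit \cite[Theorem 1]{dS1}. It says that when $P,Q>1$ are coprime integers, the $\Lambda$-periodicity of $f_{P}$ and $f_{Q}$ forces that of a modification of $f\in\sD$ at $0$. He raised the possibility that multiplicative independence is enough. The statement makes sense for any two linear maps, and we study it in that generality.

Call $P\in GL(V)$ \emph{expanding} if all its eigenvalues have modulus greater than $1$. Call $P,Q\in GL(V)$ \emph{independent} if
\[
P^{a}L\ne Q^{b}L\qquad\text{for every lattice }L\subset V\text{ and every }(a,b)\in\Z^{2}\setminus\{(0,0)\}.
\]
For real scalars, and for complex scalars acting on $V=\C$, this is multiplicative independence. In general it holds, for instance, whenever $\det P$ and $\det Q$ are multiplicatively independent.

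\begin{thm}\label{thm:pair}
Let $P,Q\in GL(V)$ be independent. Assume one of the following:
\begin{enumerate}
\item[(a)] $P$ is expanding;
\item[(b)] $P$ and $Q$ commute, and $\{0\}$ is the only discrete orbit of $\langle P,Q\rangle$ in $V$.
\end{enumerate}
Let $f\in\sD$. If $f_{P}$ and $f_{Q}$ are periodic, each with respect to a lattice of its own, then a modification of $f$ at $0$ is periodic. If in addition $f_{P}$ is $\Lambda$-periodic and $P\Lambda\subset\Lambda$, this modification is $\Lambda$-periodic.
\end{thm}

In (a) nothing is asked of $Q$ beyond independence. In (b) the condition on the orbits is necessary (Proposition \ref{prop:commuting}). Independence cannot be weakened to $P^{a}\ne Q^{b}$. To see this, take $P=4$ and $Q=\left(\begin{smallmatrix}4&4\\0&4\end{smallmatrix}\right)$ on $\R^{2}$, and let $f$ be the indicator function of $\bigcup_{n\ge0}4^{n}(\Z^{2}\setminus2\Z^{2})$.

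This example is built from a sequence of lattices that both maps shift. Our main theorem says that, in the presence of an expanding map, there is no other obstruction. A \emph{tower} for a subgroup $\Gamma\subset GL(V)$ is an infinite set $\cT$ of lattices such that
\begin{enumerate}
\item[(T1)] every bounded subset of $V\setminus\{0\}$ meets only finitely many members of $\cT$;
\item[(T2)] $\gamma\cT\setminus\cT$ is finite for every $\gamma\in\Gamma$.
\end{enumerate}
Let $\sQ$ be the space of finite sums of periodic functions in $\sD$. For a given $f$, the maps $\gamma$ with $f_{\gamma}\in\sQ$ form a group, because $f_{\gamma\delta}=f_{\gamma}\circ\delta+f_{\delta}$. The hypothesis on $f$ below may therefore be checked on generators.

\begin{thm}\label{thm:group}
Let $\Gamma$ be any subgroup of $GL(V)$ that contains an expanding element. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $f\in\sD$ such that $f_{\gamma}\in\sQ$ for all $\gamma\in\Gamma$ has a modification at $0$ that lies in $\sQ$.
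\item[(ii)] $\Gamma$ has no tower.
\end{enumerate}
\end{thm}

Suppose that $\Gamma=\langle P,Q\rangle$ with $P$ expanding. Independence excludes towers (Lemma \ref{lem:tower}). If $P$ and $Q$ commute the converse holds as well, since a relation $P^{a}L=Q^{b}L$ with $b\ge1$ gives the tower $\{P^{n}Q^{j}L:n\ge0,\ 0\le j<b\}$. For non-commuting maps the criterion may hold even when they have a common power. Thus $P=\left(\begin{smallmatrix}0&2\\3&0\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}0&3\\2&0\end{smallmatrix}\right)$ satisfy $P^{2}=Q^{2}$, but their group has no tower, because $P^{2}$ and $PQ$ are independent.

\bigskip{}

Section 2 contains the application to elliptic functions. Its main result, Theorem \ref{thm:elliptic}, has the following consequence. For coprime integers and a common lattice this was proved in \cite[Theorem 2]{dS1}.

\begin{thm}\label{thm:ellipticity}
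Let $p,q\in\C^{\times}$ be multiplicatively independent and not both of modulus $1$. Let $F\ne0$ be meromorphic on $\C$. If $F(pz)/F(z)$ and $F(qz)/F(z)$ are elliptic, with respect to any two lattices, then $z^{m}F(z)$ is elliptic for some $m\in\Z$.
\end{thm}

When $|p|=|q|=1$ theta functions can give further solutions, and we determine these too.

\bigskip{}

In Section 3 we first prove a version of Theorem \ref{thm:group} for rational matrices and functions with values in an arbitrary pointed set. It contains the Periodicity Theorem of \cite{dS2}, which extends \cite{dS1} to sheaves of cosets and is the strongest published form of the criterion known to us. That theorem, like the later paper \cite{dS3}, concerns coprime integers.

We then ask whether Theorems \ref{thm:pair} and \ref{thm:group} hold for all groups without non-zero discrete orbits. They do not: Theorem \ref{thm:counter} gives a counterexample to both, in $SL_{2}(\Q)$. Apart from this example and the independent commuting pairs, we do not decide for which groups without an expanding element the criterion holds.

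The criterion is a relative of Cobham's theorem. Chiera and Safer have recently proved Cobham theorems for expansive algebraic integers \cite{CS1} and for expanding similarities of a lattice \cite{CS2}. They deal with finite-valued automatic functions on a fixed lattice, and condition (Ind) of \cite{CS1} is the counterpart of our independence.

Several ingredients of the proofs have earlier sources. The telescoping formula, its non-abelian form, and the separate treatment of rational and irrational points come from \cite{dS1,dS2}. The function $m(t)$ in \S\ref{sub:rational} is a variant of the autocorrelation pseudo-metric of Baake and Moody \cite{BM}. Proposition \ref{prop:commuting} is a vanishing theorem for cocycles of $\Z^{2}$, in the spirit of Katok and Spatzier \cite{KS}. The counterexample uses one of the rational Fuchsian groups studied by Magnus \cite{Ma}, together with an intersection-number cocycle of the kind used by Darmon and Vonk \cite{DV}.

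\section{The theorems on periodic functions}

A \emph{rational structure} on $V$ is a subgroup $M=\Q\Lambda$, where $\Lambda$ is a lattice. We regard $GL(M)$ as a subgroup of $GL(V)$. A function is \emph{$M$-periodic} if it is periodic with respect to a lattice in $M$, and a tower is \emph{in $M$} if all its members are. Note that the group of all periods of a non-zero periodic function in $\sD$ is a lattice.

Until the end of \S\ref{sub:group}, $\Gamma$ is a subgroup of $GL(V)$ and $P\in\Gamma$ is expanding. We put $D=|\det P|>1$, and define $h(\gamma)\in\Z$ by
\[
D^{h(\gamma)}\le|\det\gamma|<D^{h(\gamma)+1}.
\]

\subsection{Three lemmas on towers}

A \emph{ray} is a set of lattices of the form $\{P^{n}L:n\ge0\}$. It is infinite, and it satisfies (T1) because $\|P^{-n}\|\to0$.

\begin{lem}\label{lem:tower}
Suppose that $\Gamma$ has a tower $\cT$.
\begin{enumerate}
\item[(i)] There is no $Q\in\Gamma$ such that $P$ and $Q$ are independent.
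\item[(ii)] There is an $f\in\sD$ with $f_{\gamma}\in\sQ$ for all $\gamma\in\Gamma$, none of whose modifications at $0$ lies in $\sQ$. If $\Gamma\subset GL(M)$ and $\cT$ is in $M$, the $f_{\gamma}$ may be taken to be $M$-periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L\in\cT$. By (T1) the lattices $P^{-n}L$, $n\ge0$, are not all in $\cT$. Hence $L$ lies on a ray starting in $\cT\setminus P\cT$, a finite set by (T2). So $\cT$ is covered by finitely many rays, say $k$ of them. One of these meets $\cT$ in an infinite set, and as $P\cT\setminus\cT$ is finite, $\cT$ contains a ray.

(i) For all but finitely many $L\in\cT$ the lattices $L,QL,\dots,Q^{k}L$ belong to $\cT$. Two of them, $Q^{i}L$ and $Q^{j}L$ with $i<j$, lie on the same ray. Thus $Q^{j-i}(Q^{i}L)=P^{a}(Q^{i}L)$ for some $a\in\Z$.

(ii) For a prime $\ell$ let
\[
f=\sum_{L\in\cT}\mathbf{1}_{L\setminus\ell L}.
\]
By (T1), $f\in\sD$. By (T2), each $f_{\gamma}$ is a finite sum of functions $\pm\mathbf{1}_{L\setminus\ell L}$ with $L\in\cT\cup\gamma^{-1}\cT$. Let $\{P^{n}L\}$ be a ray contained in $\cT$.

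Suppose that its members are pairwise incommensurable. A finite union of cosets of lattices then meets $P^{n}L$, for large $n$, in finitely many cosets of subgroups of rank less than $r$. So it cannot contain the support of $f$.

Otherwise some $P^{d}$, $d\ge1$, preserves $\Q L$. Choose $\ell$ so that $P^{d}$ is an automorphism of $L\otimes\Z_{\ell}$, and take $x\in L\setminus\ell L$. For every $n$, some multiple of $x$ by an integer prime to $\ell$ lies in all the sets $P^{dj}(L\setminus\ell L)$, $0\le j\le n$. So $f$ is unbounded. In neither case can a modification of $f$ lie in $\sQ$.
\end{proof}

The next two lemmas produce towers. In the first it is essential that $N$ does not depend on $\gamma$.

\begin{lem}\label{lem:coarse}
Let $\Gamma\subset GL(M)$. Suppose that there are a lattice $\Lambda\subset M$ and an integer $N\ge1$ such that for each $\gamma\in\Gamma$
\begin{equation}
N\gamma P^{n}\Lambda\subset P^{n+h(\gamma)}\Lambda\qquad\text{for all sufficiently large }n.\label{eq:coarse}
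\end{equation}
Then $\Gamma$ has a tower in $M$.
\end{lem}

\begin{proof}
Let $\mathcal{O}$ be the set of $a\in\End(\Lambda)$ such that $P^{-n}aP^{n}\in\End(\Lambda)$ for all $n\ge0$. It is a finitely generated abelian group, mapped to itself by $a\mapsto P^{-1}aP$. Put $e=\lceil N^{r}D\rceil!$ and $k=|\mathcal{O}/e\mathcal{O}|!$.

Fix $\gamma$ and let $a_{n}=NP^{-n-h(\gamma)}\gamma P^{n}$. Then $a_{n+1}=P^{-1}a_{n}P$, and $a_{n}\in\mathcal{O}$ for large $n$. It follows that $a_{n+k}\equiv a_{n}\bmod e\mathcal{O}$ for large $n$. Since $|\det a_{n}|<N^{r}D$ we also have $a_{n}\Lambda\supset e\Lambda$, and therefore $a_{n+k}\Lambda=a_{n}\Lambda$ for large $n$.

Let $\mathcal{R}=\{P^{n}\Lambda:n\ge0\}$. As $\gamma P^{n}\Lambda=N^{-1}P^{n+h(\gamma)}a_{n}\Lambda$, the set $\gamma\mathcal{R}$ differs by a finite set from $\{N^{-1}P^{j}\Lambda_{j}:j\ge0\}$, where $(\Lambda_{j})$ is a $k$-periodic sequence of lattices between $e\Lambda$ and $\Lambda$. There are only finitely many such sequences. So we can find $\gamma_{1},\dots,\gamma_{s}\in\Gamma$ such that every $\gamma\mathcal{R}$ differs by a finite set from some $\gamma_{i}\mathcal{R}$. The union of the $\gamma_{i}\mathcal{R}$ is a tower.
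\end{proof}

\begin{lem}\label{lem:indexed}
Let $\Gamma$ act on a set, and let $\Xi$ be an infinite subset covered by finitely many forward orbits $\{P^{n}y:n\ge0\}$. Let a lattice $L(y)$ be given for each $y\in\Xi$. Suppose that for each $\gamma\in\Gamma$ we have $\gamma y\in\Xi$ and $L(\gamma y)=\gamma L(y)$ for all but finitely many $y\in\Xi$. Then $\{L(y):y\in\Xi\}$ is a tower.
\end{lem}

\begin{proof}
Condition (T2) is clear. Taking $\gamma=P$, we see that up to a finite set $\Xi$ is a non-empty finite union of infinite forward orbits along which $L(P^{n}y)=P^{n}L(y)$. Up to a finite set, the $L(y)$ therefore make up a non-empty finite union of rays.
\end{proof}

\subsection{A proposition on rational points}\label{sub:rational}

Fix a rational structure $M$ and let $W=M\otimes_{\Q}\mathbb{A}_{f}$, where $\mathbb{A}_{f}$ is the ring of finite ad\`eles of $\Q$. We recall some standard facts. The group $M$ is dense in $W$, and $K\mapsto K\cap M$ is a bijection from compact open subgroups of $W$ to lattices in $M$. For any such $K$ the groups $NK$, $N\ge1$, form a basis of neighborhoods of $0$, and every compact set lies in some $N^{-1}K$. A Haar measure $\mu$ on $W$ satisfies $\mu(\gamma B)=|\det\gamma|^{-1}\mu(B)$ for $\gamma\in GL(M)$.

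Let $\alpha\in GL(M)$. At each prime $\ell$, split $M\otimes\Q_{\ell}$ according to whether the eigenvalues of $\alpha$ have $\ell$-adic absolute value $<1$, $=1$ or $>1$. This gives a decomposition
\[
W=W^{s}\oplus W^{c}\oplus W^{u},\qquad x=x^{s}+x^{c}+x^{u},
\]
preserved by every element of $GL(M)$ that commutes with $\alpha$. Only finitely many primes contribute to $W^{s}$ and $W^{u}$. As $n\to+\infty$, $\alpha^{n}\to0$ on $W^{s}$ and $\alpha^{-n}\to0$ on $W^{u}$, uniformly on compact sets. There are compact open subgroups $K=K^{s}\oplus K^{c}\oplus K^{u}$ with
\[
\alpha K^{s}\subset K^{s},\qquad\alpha K^{c}=K^{c},\qquad\alpha K^{u}\supset K^{u}.
\]
We call them \emph{adapted} to $\alpha$. By scaling, they can be made as large or as small as we wish.

Let $X$ be a set with a base point $*$. The support of an $X$-valued function is the set where it differs from $*$. A map $A$ from $V$ to the group of permutations of $X$ is \emph{admissible} if it is $M$-periodic and $A(x)$ fixes $*$ for all $x$ outside a discrete set. We consider the equations
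\begin{equation}
f(\gamma x)=A_{\gamma}(x)f(x)\qquad(x\ne0),\qquad A_{\gamma}\text{ admissible}.\label{eq:twisted}
\end{equation}
For a given $f$, the $\gamma\in GL(M)$ for which such an equation holds form a group. The case to keep in mind is $X=\R$, $*=0$, with $A_{\gamma}(x)$ the translation by $f_{\gamma}(x)$.

\begin{prop}\label{prop:rational}
Let $\Gamma\subset GL(M)$. Let $f:M\setminus\{0\}\to X$ have discrete support in $V$ and satisfy an equation (\ref{eq:twisted}) for every $\gamma\in\Gamma$. Then:
\begin{enumerate}
\item[(i)] $f$ is locally constant in the topology induced from $W$;
\item[(ii)] either $f$ extends to a periodic function on $M$, or $\Gamma$ has a tower in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The restriction of $A_{\gamma}$ to $M$ extends to a map on $W$, still denoted $A_{\gamma}$. It is invariant under a compact open subgroup $U_{\gamma}$, and it fixes $*$ outside a compact open subgroup $K_{\gamma}$. Decompose $W$ with respect to $P$. We may assume that $U=U_{P}$ and $K=K_{P}$ are adapted to $P$, and we write $A=A_{P}$.

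Let $\Omega=\{x\in W:x^{s}\ne0\}$. If $x\in M$ and $x^{s}=0$, the points $P^{-n}x$, $n\ge0$, stay in a compact subset of $W$, hence in a lattice. They tend to $0$ in $V$, so $x=0$. Thus $M\setminus\{0\}\subset\Omega$. In particular $W^{s}\ne0$, so $\Omega$ is open and dense, and its complement has measure zero. For $x\in\Omega$ put
\begin{equation}
F(x)=A(P^{-1}x)A(P^{-2}x)\cdots A(P^{-n}x)\,*\qquad(n\text{ large}).\label{eq:product}
\end{equation}
On the open set where $x^{s}\notin P^{n}K^{s}$ we have $P^{-i}x\notin K$ for all $i\ge n$. Hence $F$ is well defined and locally constant on $\Omega$. If $0\ne x\in M$ then $f(P^{-n}x)=*$ for large $n$, so $F(x)=f(x)$. This proves (i).

By density, $F$ satisfies (\ref{eq:twisted}) on $\Omega\cap\gamma^{-1}\Omega$. Formula (\ref{eq:product}) shows that
\begin{equation}
F(x+t)=F(x)\qquad(x\in\Omega,\ t\in U^{c}\oplus U^{u}),\label{eq:cu}
\end{equation}
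and that $F$ is supported in $\bigcup_{n\ge1}P^{n}K$. Let $\Sigma$ be the closure in $W$ of the support of $f$. It contains the support of $F$, and
\begin{equation}
\gamma(\Sigma\setminus K_{\gamma})\subset\Sigma\qquad(\gamma\in\Gamma).\label{eq:Sigma}
\end{equation}
We distinguish three cases.

\medskip{}

\emph{Case 1: $W^{u}=0$.} Here $PU\subset U$ and $\Sigma\subset K$. Let $Z$ be the set of points of $W$ in no neighborhood of which $f$ (equivalently, $F$) is constant. Then $Z\subset K\setminus\Omega=K^{c}$. If $Z$ is empty, $f$ extends to a locally constant function on $W$ with compact support. Such a function is invariant under an open subgroup, and we are done.

Assume that $Z\ne\emptyset$. By (\ref{eq:twisted}) $Z$ is $\Gamma$-stable, and by (\ref{eq:cu}) $Z+U^{c}=Z$. So $Z$ generates a $\Gamma$-stable compact open subgroup of $W^{c}$. Replacing $U^{c}$ by a sufficiently small multiple of this subgroup, we may assume that $\gamma U^{c}=U^{c}$ for all $\gamma\in\Gamma$.

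For $t\in W$ let $m(t)$ be the measure of the open set
\[
\{x\in\Omega\cap(\Omega-t):F(x+t)\ne F(x)\}.
\]
The function $m$ is even, subadditive, and bounded by $C=2\mu(K)$. As the $A_{\gamma}(x)$ are permutations, (\ref{eq:twisted}) gives
\begin{equation}
m(\gamma t)=|\det\gamma|^{-1}m(t)\qquad(t\in U_{\gamma}).\label{eq:scaling}
\end{equation}
In particular $m\le CD^{-n}$ on the open subgroup $P^{n}U$ for $n\ge0$, so $m$ is continuous. If $m(t)=0$ the open set above is empty, whence $Z+t=Z$ and $t\in W^{c}$. The compact set $U\setminus PU$ does not meet $W^{c}$, so $m\ge c$ there for some $c>0$. Consequently $m\ge cD^{-i}$ on $P^{i}U\setminus P^{i+1}U$ for $i\ge0$, and for $j\ge0$
\begin{equation}
t\in U,\quad m(t)<cD^{-j}\quad\Longrightarrow\quad t\in P^{j}U.\label{eq:small}
\end{equation}

Fix $k$ with $CD^{-k}<c$. Let $\gamma\in\Gamma$, and let $n$ be large. Every $t\in P^{n}U^{s}$ then satisfies $t\in U_{\gamma}$ and $\gamma t\in U$, and $m(\gamma t)\le CD^{-n-h(\gamma)}$ by (\ref{eq:scaling}). From (\ref{eq:small}) and the $\Gamma$-stability of $U^{c}$ we obtain
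\[
\gamma P^{n}U\subset P^{n+h(\gamma)-k}U.
\]
So (\ref{eq:coarse}) holds with $\Lambda=U\cap M$ and any $N$ such that $NP^{-k}U\subset U$. Lemma \ref{lem:coarse} gives a tower.

\medskip{}

\emph{Case 2: $W^{u}\ne0$ and $\Sigma$ is compact.} If $x\in\Omega$ and $x^{u}\ne0$, then $P^{n}x\notin\Sigma$ for large $n$, and so
\[
F(x)=A(x)^{-1}A(Px)^{-1}\cdots A(P^{n-1}x)^{-1}\,*.
\]
The right hand side is unchanged when $x$ is translated by $t\in U^{s}$. The points with $x^{u}\ne0$ are dense, so $F(x+t)=F(x)$ whenever $t\in U^{s}$ and $x,x+t\in\Omega$. Together with (\ref{eq:cu}), this shows that $F(x)=F(y)$ for all $x,y\in\Omega$ with $x-y\in U$. Hence $f$ extends to a periodic function on $M$.

\medskip{}

\emph{Case 3: $W^{u}\ne0$ and $\Sigma$ is not compact.} The open subgroups
\[
W_{j}=W^{s}\oplus W^{c}\oplus P^{j}K^{u}
\]
increase with $j$ and exhaust $W$. Each $\Sigma\cap W_{j}$ is compact, since $\Sigma\subset K^{s}\oplus K^{c}\oplus W^{u}$. If a point of $P^{i}K$ lies in $W_{j}\setminus W_{j-1}$, then $i\ge j$ and the point lies in $P^{j}K$. Passing to the closure,
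\begin{equation}
\Sigma\cap(W_{j}\setminus W_{j-1})\subset P^{j}K.\label{eq:shell}
\end{equation}

As $\Sigma\not\subset W_{0}$, the support of $f$ has a point $x\notin W_{0}$. By the local constancy of $F$ there is an $N_{0}\ge1$ with $x+N_{0}K\subset\Sigma$. For $n\ge0$ the set $P^{n}(x+N_{0}K)$ is disjoint from $W_{n}$, and in particular from $K$. By (\ref{eq:Sigma}) and induction it is contained in $\Sigma$.

Let $\gamma\in\Gamma$, and let $n$ be so large that $K_{\gamma}\subset W_{n}$. Then $B=\gamma P^{n}(x+N_{0}K)$ is contained in $\Sigma$. It is a coset of $H=N_{0}\gamma P^{n}K$, and it leaves every compact set as $n\to\infty$. So for large $n$ there is a least $j=j(\gamma,n)$ with $B\subset W_{j}$, and $j\to\infty$ with $n$. The set $B\cap W_{j-1}$ is empty or a coset of a proper subgroup of $H$. By (\ref{eq:shell}), at least half of $B$, in measure, lies in $P^{j}K$. Hence $H\cap P^{j}K$ has index at most $2$ in $H$. Putting $N_{1}=2N_{0}$ and comparing measures, we get
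\begin{equation}
N_{1}\gamma P^{n}K\subset P^{j}K,\qquad D^{j-n}\le N_{1}^{r}|\det\gamma|.\label{eq:upper}
\end{equation}

For large $n$ we may apply the same conclusion to $\gamma^{-1}$ and $j$. With $i=j(\gamma^{-1},j)$ it reads
\[
N_{1}\gamma^{-1}P^{j}K\subset P^{i}K,\qquad D^{i-j}\le N_{1}^{r}|\det\gamma|^{-1}.
\]
The two inclusions give $N_{1}^{2}K^{u}\subset P^{i-n}K^{u}$. Since $W^{u}\ne0$, this forces $i-n\ge-k$ for a constant $k$ independent of $\gamma$ and $n$. Therefore
\[
D^{j-n}\ge D^{-k}N_{1}^{-r}|\det\gamma|.
\]
This inequality and (\ref{eq:upper}) confine $j-n-h(\gamma)$ to a finite set $J$ independent of $\gamma$ and $n$. Choose $N_{2}$ with $N_{2}P^{a}K\subset K$ for all $a\in J$. Then (\ref{eq:coarse}) holds with $\Lambda=K\cap M$ and $N=N_{1}N_{2}$, and Lemma \ref{lem:coarse} again gives a tower.
\end{proof}

\subsection{A decomposition into components}\label{sub:components}

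We next separate the contributions of incommensurable lattices. Fix a norm on $V$ and let $B_{R}$ be the ball of radius $R$ about $0$. A set is \emph{thin} if it has $o(R^{r})$ points in $B_{R}$ as $R\to\infty$. Thinness is preserved by $GL(V)$.

A \emph{class} is a subset $\fc=\xi+M$ of $V$, where $M$ is a rational structure. A \emph{coset of class $\fc$} is a set $x+L$, where $x\in\fc$ and $L$ is a lattice in $M$. These cosets are the basis of a topology on $\fc$, which for $\fc=M$ is the one induced from $W$. No coset is thin. On the other hand, two cosets of different classes have a thin intersection, since it is empty or a translate of a discrete subgroup of rank less than $r$.

Let $g$ be a real function on $V\setminus\{0\}$. A \emph{$\fc$-component} of $g$ is a function $g^{\fc}$ on $V\setminus\{0\}$ which vanishes off $\fc$, is locally constant on $\fc\setminus\{0\}$, and agrees with $g$ outside a thin set on every coset of class $\fc$. There is at most one such function. Components, when they exist, therefore depend linearly on $g$ and satisfy
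\begin{equation}
(g\circ\gamma)^{\fc}=g^{\gamma\fc}\circ\gamma\qquad(\gamma\in GL(V)).\label{eq:equivariance}
\end{equation}

Let $\sP(\fc)$ be the span of the indicator functions of the cosets of class $\fc$. Its elements are periodic, so we may identify them with their restrictions to $V\setminus\{0\}$. The components of a finite sum of elements of distinct spaces $\sP(\fc)$ are its summands. Hence
\[
\sQ=\bigoplus_{\fc}\sP(\fc).
\]

\begin{lem}\label{lem:components}
Let $f\in\sD$ and suppose that $f_{P}\in\sQ$. Then all the components $f^{\fc}$ exist and have discrete support, and $f=\sum_{\fc}f^{\fc}$ on $V\setminus\{0\}$. The classes with $f^{\fc}\ne0$ lie in finitely many forward orbits of $P$. If the $P$-orbit of $\fc$ is infinite then $f^{\fc}\in\sP(\fc)$. If it is finite then $\fc$ is a rational structure.
\end{lem}

\begin{proof}
Write $\phi=f_{P}$. For $x\ne0$ we have $f(P^{-n}x)=0$ for large $n$, so $f(x)=\sum_{n\ge1}\phi(P^{-n}x)$. We claim that the components of $f$ are
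\begin{equation}
f^{\fc}(x)=\sum_{n\ge1}\phi^{P^{-n}\fc}(P^{-n}x).\label{eq:component}
\end{equation}
For the moment take this as a definition.

Let $E$ be the union of the supports of the components of $\phi$, with $0$ removed. There is a $C$ such that $|E\cap B_{R}|\le CR^{r}$ for \emph{all} $R>0$. So $E_{k}=\bigcup_{n>k}P^{n}E$ satisfies
\[
|E_{k}\cap B_{R}|\le\varepsilon_{k}R^{r},\qquad\varepsilon_{k}=C\sum_{n>k}\|P^{-n}\|^{r}\to0.
\]
The functions (\ref{eq:component}) are supported on the discrete set $E_{0}$, and their sum is $f$. On a coset of class $\fc$ the difference $f-f^{\fc}$ is supported, for every $k$, on the union of $E_{k}$ and a thin set. Its support there is therefore thin. Moreover $f^{\fc}=0$ unless $\fc$ lies in the forward orbit of one of the finitely many classes that occur in $\phi$.

It remains to check local constancy. If the orbit of $\fc$ is infinite, only finitely many terms in (\ref{eq:component}) are non-zero functions, and $f^{\fc}\in\sP(\fc)$. Suppose that $P^{d}$ fixes $\fc=\xi+M$, with $d\ge1$. Then $P^{d}M=M$ and $(P^{d}-1)\xi\in M$. As $P^{d}-1$ is invertible, both on $V$ and on $M$, we get $\fc=M$. By (\ref{eq:component}), $f^{M}\circ P^{d}-f^{M}\in\sP(M)$. So Proposition \ref{prop:rational}(i), applied to the group $\langle P^{d}\rangle$, shows that $f^{M}$ is locally constant on $M\setminus\{0\}$.
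\end{proof}

\subsection{The proof of Theorem \ref{thm:group}}\label{sub:group}

Lemma \ref{lem:tower}(ii) shows that (i) implies (ii). Conversely, assume that $\Gamma$ has no tower, and let $f\in\sD$ satisfy $f_{\gamma}\in\sQ$ for all $\gamma\in\Gamma$. By Lemma \ref{lem:components} and (\ref{eq:equivariance}),
\begin{equation}
f^{\gamma\fc}\circ\gamma-f^{\fc}=(f_{\gamma})^{\fc}\in\sP(\fc).\label{eq:componentwise}
\end{equation}

Call $\fc$ \emph{bad} if $f^{\fc}\notin\sP(\fc)$. By Lemma \ref{lem:components} the bad classes are finitely many rational structures, and by (\ref{eq:componentwise}) they are permuted by $\Gamma$. Suppose that $M$ is bad. Its stabilizer $\Gamma'$ has finite index in $\Gamma$, so it contains a positive power of $P$. Proposition \ref{prop:rational}(ii), applied to $f^{M}$, gives a tower $\cT'$ for $\Gamma'$. If the $\gamma_{i}$ represent $\Gamma/\Gamma'$, then $\bigcup_{i}\gamma_{i}\cT'$ is a tower for $\Gamma$, a contradiction. Thus $f^{\fc}\in\sP(\fc)$ for every $\fc$.

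Let $\Xi=\{\fc:f^{\fc}\ne0\}$, and for $\fc\in\Xi$ let $L(\fc)$ be the lattice of all periods of $f^{\fc}$. For each $\gamma$ the right hand side of (\ref{eq:componentwise}) vanishes for all but finitely many $\fc$. When it vanishes and $\fc\in\Xi$, we have $\gamma\fc\in\Xi$ and $L(\gamma\fc)=\gamma L(\fc)$. By Lemma \ref{lem:indexed}, $\Xi$ must be finite. So $f$ agrees away from $0$ with $\sum_{\fc\in\Xi}f^{\fc}\in\sQ$.\qed

\subsection{A proposition on commuting maps}

From now on no map is assumed to be expanding unless we say so. The next result also needs no assumption on the support of $f$.

\begin{prop}\label{prop:commuting}
Let $P,Q\in GL(V)$ be commuting and independent, and let $\Gamma=\langle P,Q\rangle$. Every function $f:V\to\R$ with $f_{P},f_{Q}\in\sQ$ is, in a unique way, the sum of an element of $\sQ$ and a $\Gamma$-invariant function.
\end{prop}

By uniqueness, no modification at $0$ of the indicator function of a non-zero discrete orbit lies in $\sQ$. This is why such orbits are excluded in Theorem \ref{thm:pair}(b).

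\begin{proof}
The group $\Gamma$ is isomorphic to $\Z^{2}$ and acts freely on the set of lattices. It acts on functions by $\gamma g=g\circ\gamma$. If $\gamma\ne1$, then $\gamma-1$ is injective on $\sQ$. Indeed, if $\gamma$ fixed some $g\ne0$, a positive power of $\gamma$ would fix a non-zero component of $g$, and hence its lattice of periods. This gives uniqueness.

For existence we must show that the cocycle $\gamma\mapsto f_{\gamma}$ is a coboundary in $\sQ$. It involves finitely many $\Gamma$-orbits of classes. It is therefore enough to treat a cocycle $(c_{\gamma})$ with values in $\sN=\bigoplus_{\fc\in O}\sP(\fc)$, where $O$ is a single orbit. We shall find $1\ne\alpha\in\Gamma$ such that
\begin{equation}
(\sN/(\alpha-1)\sN)^{\Gamma}=0.\label{eq:coinvariants}
\end{equation}
This suffices. The identity $(\gamma-1)c_{\alpha}=(\alpha-1)c_{\gamma}$ shows that the image of $c_{\alpha}$ in the quotient is $\Gamma$-fixed, so $c_{\alpha}=(\alpha-1)u$ with $u\in\sN$. The same identity and the injectivity of $\alpha-1$ then give $c_{\gamma}=(\gamma-1)u$ for all $\gamma$.

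Let $\Gamma_{0}$ be the stabilizer of a class $\fc=\xi+M$ in $O$. If $\Gamma_{0}$ has rank at most $1$, choose $\alpha\ne1$ so that $\Gamma_{0}\langle\alpha\rangle$ has rank $1$. Then $\sN/(\alpha-1)\sN$ is a direct sum indexed by the infinite set $\Gamma/\Gamma_{0}\langle\alpha\rangle$, and $\Gamma$ permutes the summands transitively. So (\ref{eq:coinvariants}) holds.

Suppose that $\Gamma_{0}$ has rank $2$. It is now enough to find $1\ne\alpha\in\Gamma_{0}$ such that $\sP(\fc)/(\alpha-1)\sP(\fc)$ has no non-zero $\Gamma_{0}$-fixed vector. Note that $\Gamma_{0}\subset GL(M)$, and pick $1\ne\beta\in\Gamma_{0}$. Since $\beta$ preserves no lattice, it has an eigenvalue in some $\overline{\Q}_{\ell}$ that is not a unit. The corresponding eigenspace contains a common eigenvector of $\Gamma_{0}$, with character $\lambda$ say. The homomorphism $\ord_{\ell}\circ\lambda:\Gamma_{0}\to\Q$ cannot be injective, and we take $\alpha\ne1$ in its kernel. Decompose $W=M\otimes\mathbb{A}_{f}$ with respect to $\alpha$. By construction $\beta$ has a non-unit eigenvalue on the $\ell$-part of $W^{c}$. So no compact open subgroup of $W^{c}$ is mapped onto itself by $\beta$.

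Translation by $\xi$ identifies $\sP(\fc)$ with the space of locally constant, compactly supported functions on $W$. Here $\gamma\in\Gamma_{0}$ acts by $(\gamma g)(x)=g(\gamma x+b_{\gamma})$, where $b_{\gamma}=\gamma\xi-\xi\in M$. Let $U$ and $K$ be compact open subgroups of $W^{c}$ with $\alpha U=U$, $\alpha K=K$ and $b_{\alpha}^{c}\in K$. Let $e_{U}$ be the operator of averaging over translations by $U$, and let $\chi_{K}$ be multiplication by the indicator function of $\{x:x^{c}\in K\}$. Both commute with $\alpha$, so they act on $\sP(\fc)/(\alpha-1)\sP(\fc)$. Directly from the definitions,
\begin{equation}
e_{U}\beta=\beta e_{\beta U},\qquad e_{U}e_{U'}=e_{U+U'},\qquad\chi_{K}e_{U}\chi_{K}=[U:U\cap K]^{-1}e_{U\cap K}\chi_{K}.\label{eq:operators}
\end{equation}

Let $v$ be a $\beta$-fixed vector in the quotient. Taking $U$ small and $K$ large, we have $e_{U}v=v=\chi_{K}v$. By the first two relations, $e_{U_{n}}v=v$ for all the groups $U_{n}=\sum_{|i|\le n}\beta^{i}U$. These cannot all lie in $K$, since their union is an open subgroup of $W^{c}$ mapped onto itself by $\beta$. So we may assume that $U\not\subset K$. We have $e_{U\cap K}v=e_{U\cap K}e_{U}v=v$, and the third relation gives $v=[U:U\cap K]^{-1}v$. Hence $v=0$.
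\end{proof}

\subsection{The proof of Theorem \ref{thm:pair}}\label{sub:pair}

After a modification at $0$ we may assume that $f\in\sQ$. In case (a) this follows from Lemma \ref{lem:tower}(i) and Theorem \ref{thm:group}. In case (b) it follows from Proposition \ref{prop:commuting}, because an invariant function in $\sD$ is supported on discrete orbits. We may also assume that $f\ne0$.

Group the components of $f$ according to their rational structure. This gives $f=\sum_{M}g_{M}$, where $g_{M}$ is $M$-periodic and vanishes for $M$ outside a finite set $\Xi$. For $M\in\Xi$ we have $g_{M}\ne0$, and we let $L_{M}$ be its lattice of periods. Since $f_{P}$ is periodic, the equality
\[
g_{PM}\circ P=g_{M}
\]
holds for all $M$ with at most one exception.

Consider a $P$-orbit of rational structures that meets $\Xi$. It is contained in $\Xi$, for otherwise there would be one exception where it enters $\Xi$ and another where it leaves. It is therefore finite. It must contain an exception, for otherwise a positive power of $P$ would preserve some $L_{M}$. Hence $\Xi$ is a single $P$-orbit, and $L_{PM}=PL_{M}$ for all but one $M\in\Xi$. It follows that all the $L_{M}$ lie in one $\langle P\rangle$-orbit of lattices. The same is true for $Q$. If $M\ne M'$ were both in $\Xi$, we would get $L_{M'}=P^{a}L_{M}=Q^{b}L_{M}$ with $a\ne0$, against independence. So $\Xi=\{M\}$ and $f$ is periodic.

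Since $PL_{M}\ne L_{M}$, the function $f_{P}$ is non-zero, and likewise $f_{Q}$. We record for later use that
\begin{equation}
PM=QM=M,\quad\text{and all periods of }f_{P}\text{ and of }f_{Q}\text{ lie in }M.\label{eq:commensurable}
\end{equation}

Finally, let $f_{P}$ be $\Lambda$-periodic with $P\Lambda\subset\Lambda$. Then $\Lambda\subset M$, and $|\det P|>1$ because $P\Lambda\ne\Lambda$. For $t\in\Lambda$ consider the discrete periodic set $S_{t}=\{x:f(x+t)\ne f(x)\}$. It depends only on $t$ modulo $\Lambda\cap L_{M}$, so there are finitely many such sets. The periodicity of $f_{P}$ gives $S_{P^{n}t}=P^{n}S_{t}$ for $n\ge0$. If $S_{t}$ were non-empty, these sets would have pairwise different densities. So $S_{t}$ is empty, and $f$ is $\Lambda$-periodic.\qed

\section{The theorem on elliptic functions}

Let $L\subset\C$ be a lattice of covolume $v$, and let $\sigma(z,L)$ be its Weierstrass sigma function. By Legendre's relation the quasi-periods of $L$ have the form $\eta(\lambda)=s\lambda+\pi\bar{\lambda}/v$ for a constant $s$. The function
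\[
\theta_{L}(z)=e^{-sz^{2}/2}\sigma(z,L)
\]
is entire, has simple zeros exactly on $L$, and satisfies
\begin{equation}
\theta_{L}(z+\lambda)=\exp\bigl(\pi\bar{\lambda}(z+\lambda/2)/v\bigr)\,\theta_{L}(z)\qquad(\lambda\in2L).\label{eq:theta}
\end{equation}
Put $M=\Q L$, and call an $M$-periodic meromorphic function \emph{$M$-elliptic}. If $pM=M$ and $|p|=1$, then (\ref{eq:theta}) shows that $\theta_{L}(pz)/\theta_{L}(z)$ is $M$-elliptic.

\begin{thm}\label{thm:elliptic}
Let $p,q\in\C^{\times}$ be multiplicatively independent, and let $F\ne0$ be meromorphic on $\C$. The quotients $F(pz)/F(z)$ and $F(qz)/F(z)$ are both elliptic if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $F(z)=cz^{m}$ with $c\in\C^{\times}$ and $m\in\Z$.
\item[(ii)] There is a lattice $L$ such that $M=\Q L$ satisfies $pM=qM=M$, and
\[
F(z)=z^{m}\theta_{L}(z)^{d}E(z),
\]
where $E$ is $M$-elliptic, $m,d\in\Z$, and $d=0$ unless $|p|=|q|=1$.
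\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is clear from the remark above. For the converse, view $p$ and $q$ as commuting elements of $GL(V)$, $V=\C$. They are independent, because a complex number that maps a lattice onto itself is a root of unity. A discrete subgroup of $\C^{\times}$ has rank at most $1$, so $\langle p,q\rangle$ accumulates at $1$ and has no non-zero discrete orbit. Thus Theorem \ref{thm:pair}(b) applies to $z\mapsto\ord_{z}F$. It yields an $m\in\Z$ such that $G=z^{-m}F$ has a periodic divisor $e(z)=\ord_{z}G$.

If $e=0$, the elliptic function $G(pz)/G(z)$ is entire and equals $1$ at $0$. So $G(pz)=G(z)$. As $p$ is not a root of unity, $G$ is constant, and we are in case (i).

Let $e\ne0$, let $L$ be its lattice of periods, and put $M=\Q L$. By (\ref{eq:commensurable}), $pM=qM=M$ and both quotients are $M$-elliptic. Write
\[
G(z)=\exp(g(z))\prod_{w}\theta_{L}(z-w)^{e(w)},\qquad d=\sum_{w}e(w),
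\]
where $g$ is entire and $w$ runs over representatives of the support of $e$ modulo $L$. Since $(\log\theta_{L})''$ is $M$-elliptic, so is the entire function $p^{2}g''(pz)-g''(z)$. It is therefore constant. Comparing Taylor coefficients, we find that $g''$ is a constant $\kappa$.

The divisor $e(pz)-e(z)$ has mean degree $(|p|^{2}-1)d/v$ per unit area. This must vanish, as it does for the divisor of any elliptic function. The same holds for $q$, so $d=0$ unless $|p|=|q|=1$. In either case $E=G/\theta_{L}^{d}$ has the property that $E(pz)/E(z)$ is $M$-elliptic. By (\ref{eq:theta}) there are constants $\chi(\lambda)\ne0$ with
\[
E(z+\lambda)=\chi(\lambda)\exp(\kappa\lambda z)E(z)\qquad(\lambda\in2L).
\]
Let $L'\subset2L\cap2p^{-1}L$ be a lattice of periods of $E(pz)/E(z)$. For $\lambda\in L'$ we get
\[
\chi(p\lambda)\exp(\kappa p^{2}\lambda z)=\chi(\lambda)\exp(\kappa\lambda z).
\]
Hence $\kappa=0$, and $\chi$ is a character of $2L$ that is trivial on the lattice $(p-1)L'$. So $E$ is $M$-elliptic.
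\end{proof}

Theorem \ref{thm:ellipticity} follows at once. Its restriction on $|p|$ and $|q|$ is needed, as one sees from $F=\theta_{\Z[i]}$, $p=(3+4i)/5$ and $q=(5+12i)/13$. Theorem \ref{thm:elliptic} also shows that monomials are the only solutions unless $p$ and $q$ lie in a common imaginary quadratic field.

\section{A non-abelian analogue and a counterexample}

\subsection{Functions with values in a pointed set}

For rational matrices, Theorem \ref{thm:group} holds with single periodic functions in place of sums, and with no structure on the set of values.

\begin{thm}\label{thm:nonabelian}
Let $M$ be a rational structure, and let $\Gamma\subset GL(M)$ be a subgroup containing an expanding element $P$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every pointed set $X$, every discretely supported $f:V\to X$ that satisfies an equation (\ref{eq:twisted}) for each $\gamma\in\Gamma$ has an $M$-periodic modification at $0$.
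\item[(ii)] Every $f\in\sD$ such that all the $f_{\gamma}$, $\gamma\in\Gamma$, are $M$-periodic has an $M$-periodic modification at $0$.
\item[(iii)] $\Gamma$ has no tower in $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (ii) is a special case of (i), and it implies (iii) by Lemma \ref{lem:tower}(ii). Assume (iii), and let $f$ be as in (i). By Proposition \ref{prop:rational} we can modify $f$ at $0$ so that its restriction to $M$ is periodic.

Let $\fc\ne M$ be a coset of $M$ in $V$. As in the proof of Lemma \ref{lem:components}, the cosets $P^{-n}\fc$ are distinct. Also $A_{P}$ fixes $*$ outside finitely many cosets of $M$. So there is an $n$, depending only on $\fc$, such that
\[
f(x)=A_{P}(P^{-1}x)\cdots A_{P}(P^{-n}x)\,*\qquad(x\in\fc).
\]
Thus $f$ is $M$-periodic on $\fc$. Moreover, the set $\Xi$ of cosets $\fc\ne M$ that meet the support of $f$ is covered by finitely many forward orbits of $P$.

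For $\fc\in\Xi$ let $S(\fc)$ be the part of the support that lies in $\fc$, and let $L(\fc)\subset M$ be the lattice of periods of $S(\fc)$. For each $\gamma$ and all but finitely many $\fc$, the permutation $A_{\gamma}(x)$ fixes $*$ throughout $\fc$, and then $S(\gamma\fc)=\gamma S(\fc)$. By Lemma \ref{lem:indexed}, $\Xi$ is finite. So $f$ is $M$-periodic.
\end{proof}

If $A_{P}$ is $\Lambda$-periodic for a lattice $\Lambda\subset M$ with $P\Lambda\subset\Lambda$, the modification is $\Lambda$-periodic, by the last paragraph of \S\ref{sub:pair}. To recover the Periodicity Theorem of \cite{dS2}, identify all the stalks of the sheaf of cosets with the stalk $X$ at $0$ by translation. A global section becomes a discretely supported function $V\to X$, and the two hypotheses of that theorem become equations of the form (\ref{eq:twisted}).

\subsection{A group without expanding elements}

We now show that ``$P$ is expanding'' cannot be replaced by ``there is no non-zero discrete orbit'', either in Theorem \ref{thm:pair}(a) or in Theorem \ref{thm:group}. Let $V=\R^{2}$ and
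\[
S=\frac{1}{3}\begin{pmatrix}1&8\\1&17\end{pmatrix},\qquad T=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad P=T^{2}S,\qquad Q=T^{3}S.
\]
Put $\Gamma=\langle P,Q\rangle=\langle S,T\rangle\subset SL_{2}(\Q)$.

\begin{thm}\label{thm:counter}
The matrices $P$ and $Q$ are independent, and $\Gamma$ has neither a tower nor a non-zero discrete orbit. Nevertheless there is an $f\in\sD$ such that every $f_{\gamma}$, $\gamma\in\Gamma$, is $\Q^{2}$-periodic, while no modification of $f$ at $0$ lies in $\sQ$.
\end{thm}

We shall use the following classical fact \cite{PR}. If the commutator of two hyperbolic elements of $SL_{2}(\R)$ has trace $-2\cos(\pi/n)$, $n\ge2$, then their images in $PSL_{2}(\R)$ generate a cocompact Fuchsian group, whose quotient is a torus with one cone point of order $n$.

\begin{proof}
One computes
\[
\tr S=6,\qquad\tr P=\tfrac{11}{4},\qquad\tr Q=\tfrac{27}{8},\qquad\tr[S,T]=\tr[P,Q]=0.
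\]
So $-1=[S,T]^{2}\in\Gamma$, the group $\Gamma$ acts properly and cocompactly on the upper half plane $\mathbb{H}$, and $\Gamma\backslash\mathbb{H}$ is a torus. As $S$ and $T$ generate $\Gamma$, they give a basis of its first homology group.

\medskip{}

\emph{Independence.} In this step $|\cdot|$ is the $2$-adic absolute value. Over $\Q_{2}$ the eigenvalues of $P$ and $Q$ are $\lambda^{\pm1}$ and $\nu^{\pm1}$, with $|\lambda|=4$ and $|\nu|=8$. Let $\kappa$ be the trace of the product of the spectral projections for $\lambda$ and $\nu$. Computing in an eigenbasis of $P$, we find
\begin{align*}
\tr(P^{a}Q^{b})&=\kappa(\lambda^{a}\nu^{b}+\lambda^{-a}\nu^{-b})+(1-\kappa)(\lambda^{a}\nu^{-b}+\lambda^{-a}\nu^{b}),\\
2-\tr[P,Q]&=\kappa(1-\kappa)(\lambda-\lambda^{-1})^{2}(\nu-\nu^{-1})^{2}.
\end{align*}
The second formula gives $|\kappa(1-\kappa)|=2^{-11}$. Since $\tr PQ=217/32$, the first then shows that $|\kappa|=1$ and $|1-\kappa|=2^{-11}$.

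Let $(a,b)\ne(0,0)$. If $2a+3b\ne0$, the first term of $\tr(P^{a}Q^{b})$ has absolute value $2^{k}$, with $k>0$ and $k\equiv b\bmod2$. The second has absolute value less than $1$, or equal to $2^{k'}$ with $k'\equiv b-11\bmod2$. So there is no cancellation, and $|\tr(P^{a}Q^{b})|>1$. If $2a+3b=0$, the first term has absolute value at most $1$. In this case $2a-3b$ is a non-zero multiple of $12$, so the second term has absolute value at least $2$. In both cases the trace is not an integer, and $P^{a}Q^{b}$ preserves no lattice.

\medskip{}

\emph{Towers.} By (T1) and Minkowski's theorem, a tower has only finitely many members whose covolume is below a given bound. Since $\Gamma$ preserves covolumes, (T2) shows that the members of some large covolume form a finite non-empty set stable under $P$. A positive power of $P$ would then preserve a lattice, which we have excluded.

\medskip{}

\emph{Orbits.} For $z\in\mathbb{H}$ and $x=(x_{1},x_{2})\ne0$ put
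\[
\|x\|_{z}=|x_{1}-zx_{2}|/\sqrt{\operatorname{Im}z},\qquad[x]=x_{1}/x_{2}\in\partial\mathbb{H},
\]
now with the usual absolute value. Then $\|\gamma x\|_{\gamma z}=\|x\|_{z}$ for $\gamma\in SL_{2}(\R)$. If $z$ lies at distance $t$ from $o$ on the geodesic ray from $o$ to $[x]$, then
\begin{equation}
\|x\|_{z}=e^{-t/2}\|x\|_{o},\label{eq:busemann}
\end{equation}
as one checks for $x=(1,0)$. By cocompactness, every such $z$ is within a bounded distance of a point $\gamma^{-1}o$ with $\gamma\in\Gamma$. So $\|\gamma x\|_{o}$ takes arbitrarily small values, and $\Gamma x$ accumulates at $0$.

\medskip{}

\emph{The function.} The characteristic polynomial of $S$ is $X^{2}-6X+1$, so $S\Lambda=\Lambda$ for some lattice $\Lambda\subset\Q^{2}$. Let $g$ be the oriented axis of $S$, and let $C=\langle-1,S\rangle$. For $i=\gamma C\in\Gamma/C$ put $g_{i}=\gamma g$ and $L_{i}=\gamma\Lambda$. Because $C$ acts cocompactly on $g$, the family $(g_{i})$ is locally finite in $\mathbb{H}$, and there is a $\delta>0$ such that
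\begin{equation}
\|x\|_{z}\ge\delta\qquad(i\in\Gamma/C,\ z\in g_{i},\ 0\ne x\in L_{i}).\label{eq:delta}
\end{equation}
By (\ref{eq:busemann}), $[x]$ is not an endpoint of $g_{i}$ when $0\ne x\in L_{i}$.

For points $y,y'\in\mathbb{H}\cup\partial\mathbb{H}$ off the closure of $g_{i}$, let $\epsilon_{i}(y,y')\in\{0,\pm1\}$ be the intersection number of $g_{i}$ with a path from $y$ to $y'$. For a point $o\in\mathbb{H}$ lying on none of the $g_{i}$, define $f^{o}(0)=0$ and
\[
f^{o}(x)=\sum_{i:\ x\in L_{i}\setminus2L_{i}}\epsilon_{i}(o,[x])\qquad(x\ne0).
\]
Suppose that $\|x\|_{o}\le R$ and that the index $i$ contributes. By (\ref{eq:busemann}) and (\ref{eq:delta}), $g_{i}$ passes within distance $2\log(R/\delta)$ of $o$. Only finitely many $i$ do so, and hence $f^{o}\in\sD$.

Fix $o$ and let $f=f^{o}$. We have $f^{o}(\gamma x)=f^{\gamma^{-1}o}(x)$, so the additivity of intersection numbers gives
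\[
f_{\gamma}=\sum_{i}\epsilon_{i}(\gamma^{-1}o,o)\,\mathbf{1}_{L_{i}\setminus2L_{i}}.
\]
This is a finite sum of $\Q^{2}$-periodic functions.

Every element of $\sQ$ has a mean, namely the limit of its sum over $B_{R}$ divided by the area of $B_{R}$. The functions $\mathbf{1}_{L_{i}\setminus2L_{i}}$ all have the same positive mean. The sum $\sum_{i}\epsilon_{i}(T^{-1}o,o)$ is, up to sign, the intersection number of the classes of $S$ and $T$ on the torus, so it equals $\pm1$. Thus $f_{T}$ has non-zero mean. But if $u\in\sQ$ were a modification of $f$ at $0$, then $f_{T}=u\circ T-u$ would have mean zero, since $\det T=1$.
\end{proof}

\end{document}
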